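# Exact Transition State and Loss Staircase in Dipolar Collisions of Ultracold Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-body loss of ultracold polar molecules grows in steps as an electric field polarizes them. Two steps have been observed in NaRb and reproduced numerically. Here we determine the structure behind the whole sequence. For the classical motion of two aligned dipoles, we prove that capture at each energy and axial angular momentum is controlled by one hyperbolic periodic orbit and its mirror image, and that no trajectory recrosses them. Transition-state theory is therefore exact, although the motion does not separate. We obtain the strong-dipole loss rate $\beta=b\,C_3^{2/3}m^{-1/2}(k_BT)^{-1/6}$ with the proved bounds $4.86<b<4.89$. Semiclassical quantization of the orbit locates all the steps, and gives their positions and widths in closed form at large angular momentum. With no adjustable parameter, it accounts for the barrier behind the second NaRb step and predicts the later steps.

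## I. Introduction

Ultracold polar molecules offer strong and tunable long-range interactions, but unshielded samples decay quickly through two-body collisions. If every pair that reaches short range is lost, the decay rate depends only on the long-range potential [1]. Understanding the loss is then a capture problem.

Guo *et al.* [2] measured this loss in bosonic $^{23}$Na$^{87}$Rb for induced dipole moments $\mu$ up to 0.7 D. They found an $s$-wave rise, a plateau at the unitarity limit, and a second rise due to the $|M_L|=1$ component of the $d$ wave. A close-coupled (CC) calculation with full short-range loss agreed with the data. The steps were interpreted using numerically diagonalized adiabatic potentials.

Existing theory covers this regime mainly by numerical calculation. Quantum threshold models give formulas for the lowest partial wave, with prefactors fitted to CC results [3]. At higher energy, CC rates are compared with Langevin estimates [4], whose $E^{-2/3}$ cross section follows from dimensional analysis. Classical capture by potentials proportional to $P_2(\cos\theta)/R^n$ has been computed in the sudden limit of ion–molecule and atom–rotor collisions [5,6].

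The tools we use come from reaction dynamics. A periodic orbit can serve as a dividing surface [7,8], and its quantized levels produce steps in the reaction probability [9,10]. Such transition states are known to exist just above a barrier, but they can bifurcate or be recrossed at higher energy [8,11]. To our knowledge, whether this happens for aligned dipoles has not been settled.

In this work, we prove that it does not happen at any energy, and we bound the resulting capture rate to about 0.5%. These two results are theorems of classical mechanics. We then quantize the transition state to obtain the staircase. That part is semiclassical, and we indicate its approximations where they enter.

## II. Model

### A. Polarized molecules with full short-range loss

Two identical molecules of mass $m$ interact through $C_3(1-3\cos^2\theta)/R^3$, with $C_3=\mu^2/4\pi\epsilon_0$. The van der Waals correction is estimated in Sec. III F. As in Ref. [2], we set $l_D=mC_3/\hbar^2$ and $\varepsilon_D=\hbar^2/ml_D^2$. At collision energy $E=\hbar^2k^2/m$, the loss rate constant is

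$$\beta(E)=\frac{4\pi\hbar}{mk}\,N(E), \tag{1}$$

where $N$ is the sum of the capture probabilities of all symmetry-allowed partial waves.

We measure lengths in $(C_3/E)^{1/3}$ and momenta in $\hbar k$. The unit of action is then $\hbar\eta$, with $\eta=(E/\varepsilon_D)^{1/6}$, so strong dipoles correspond to the classical limit. The scaled axial angular momentum is $\ell=M_L/\eta$.

Let $(\rho,z)$ be cylindrical coordinates and $r$ the scaled distance. Write

$$c=\cos\theta,\qquad w=c^2,\qquad s^2=1-w,\qquad u=3w-1 .$$

The classical motion obeys $\ddot{\mathbf x}=-\nabla V/2$ and $\dot{\mathbf x}^2=1-V$, with $V=-u/r^3$.

### B. Loss rate constant

Define $\ell_*=(864/3125)^{1/6}\simeq0.8071$. We call an orbit bounded if it stays away from both $r=0$ and infinity.

**Theorem 1.** *For $0<|\ell|<\ell_*$, the motion in the $(\rho,z)$ plane has exactly two bounded orbits, which are mirror images in $z=0$. The upper one, $\Gamma_\ell$, is a hyperbolic periodic orbit running back and forth along an arc. A trajectory that crosses either arc inward comes from infinity, falls to $r=0$, and makes no other crossing. Every captured trajectory makes such a crossing. There is no capture for $|\ell|>\ell_*$.*

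The captured flux is thus exactly the one-way flux through the arcs. Exchange symmetry leaves one of the two arcs to be counted. With $p$ the momentum in the $(\rho,z)$ plane, the classical value of $N$ is

$$N_{\rm cl}=\nu\,\eta^2,\qquad \nu=\int_{-\ell_*}^{\ell_*}J(\ell)\,d\ell,\qquad J(\ell)=\frac1\pi\int_{\Gamma_\ell}p\,dl . \tag{2}$$

**Theorem 2.** $0.384<\nu<0.386$.

Averaging Eq. (1) over a Maxwell–Boltzmann distribution gives

$$\beta_{\rm cl}(T)=b\,\frac{C_3^{2/3}}{m^{1/2}(k_BT)^{1/6}},\qquad b=8\sqrt\pi\,\Gamma(4/3)\,\nu\in(4.86,\,4.89). \tag{3}$$

## III. Analysis

### A. The effective potential and its bottleneck

A point is classically allowed when

$$\Lambda(r,w)\equiv s^2(r^2+u/r)\ge\ell^2 ,$$

and there $p^2=(\Lambda-\ell^2)/\rho^2$. In terms of $\sigma=r^2/2$ and $z$, the equations of motion close and do not contain $\ell$:

$$\ddot\sigma=U\equiv1-\frac{u}{2r^3},\qquad \ddot z=Z\equiv\frac{3z(3-5w)}{2r^5}. \tag{4}$$

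We will use four elementary facts.

- $\Lambda$ is concave in $w$, and $\partial_r\Lambda=2rs^2U$.
- The plane $z=0$ is forbidden for $r<1$.
- Off the axis, $U>0$ for $r\ge1$. A trajectory that reaches $r=1$ from inside therefore escapes.
- On the sphere $r^3=2/5$, the maximum of $\Lambda$ is $\ell_*^2$. This excludes capture for $|\ell|>\ell_*$.

The only equilibrium of Eq. (4) in $z>0$ is the ring $w=3/5$, $r^3=2/5$. It is a circular orbit with $|\ell|=\ell_*$ and angular frequency $\Omega^2=3/r^5$. The linearization of Eq. (4) there is

$$\begin{pmatrix}U_\sigma&U_z\\ Z_\sigma&Z_z\end{pmatrix}=\frac{3}{r^5}\begin{pmatrix}1&-z\\ 3z/r^2&-3\end{pmatrix},$$

with eigenvalues $\Omega^2(-1\pm\sqrt{11/5})$. The ring is therefore a saddle, with vibration frequency $\gamma\Omega$ and barrier frequency $\gamma_b\Omega$, where

$$\gamma=\big(\sqrt{11/5}+1\big)^{1/2}\simeq1.576,\qquad \gamma_b=\big(\sqrt{11/5}-1\big)^{1/2}\simeq0.695 . \tag{5}$$

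To exclude recrossing, we seek a family of curves from which tangent trajectories always bend away, in the spirit of Ref. [7]. Take a curve $\sigma(z)$ in $z\ge0$. With primes denoting derivatives along it with respect to $z$, define

$$\zeta=\sigma',\quad \chi=\sigma'',\quad j=\frac{z\zeta}{r^2},\quad \Delta=1-2j+\frac{j^2}{w},\quad D=u+3j(3-5w).$$

These satisfy

$$zw'=2w(1-j),\qquad zj'=w\chi+j(1-2j). \tag{6}$$

For $j<1$ the curve is a polar graph $r=f(c)$. We label its dilated copies by $y=r/f(c)$. Dilation multiplies $\zeta$ by $y$ and leaves $j$ and $\chi$ unchanged.

Suppose a trajectory has $\dot y=0$ at some instant. Then $\ddot y$ has the sign of $\Phi=U-y\zeta Z-\chi\dot z^2$. Tangency and energy conservation give $\dot z^2=(\Lambda-\ell^2)/(y^2r^2\Delta)$. Here $r$, $\zeta$ and $\chi$ refer to the original curve at the same polar angle, while $U$, $Z$ and $\Lambda$ are evaluated at the trajectory. Substituting,

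$$\Phi(y)=1-\frac{D}{2y^3r^3}-\chi\dot z^2=1+\epsilon s^2-\frac{B}{2y^3r^3}-\frac{\epsilon\,\ell^2}{y^2r^2}, \tag{7}$$

with $\epsilon=-\chi/\Delta$ and $B=D-2\epsilon s^2u$.

We first apply this to the explicit curves $r=vq$, where $q=\cos(\theta/2)$ and $v$ is constant. Put

$$v_-^3=0.38,\qquad v_0^3=0.43,\qquad v_+^3=0.482 .$$

Allowed points have $r^3\ge1-3c^2$. Hence $c>0.48$ when $v\le v_+$, and $c>0.49$ when $v\le v_0$.

**Lemma.** *For these curves, at allowed points,*

$$\Phi\ge1-\frac{v_+^3}{v^3},\qquad\text{and}\qquad \Phi\le(1+\epsilon s^2)\Big(1-\frac{v_-^3}{v^3}\Big)\ \text{ if } v\le v_0 . \tag{8}$$

*Consequently, a periodic orbit in $z>0$ lies in the layer $v_-\le v\le v_+$, where $w>0.23$.*

*Proof.* For these curves,

$$j=\frac{c}{2+3c},\qquad \chi=-\frac{4+3c}{(2+3c)^3},\qquad \epsilon s^2=\frac{(4+3c)(1-c)}{(2+3c)(5+3c)} .$$

The two forms of Eq. (7) give $1-a_+/r^3\le\Phi\le(1+\epsilon s^2)(1-a_-/r^3)$, where

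$$a_+=-c^2+\frac{5c}{3}-\frac19-\frac{7}{9(2+3c)},\qquad a_-=-\frac c2+\frac{19}6-\frac{68}{3(7+3c)} .$$

Both functions are concave in $c$, while $q^3$ is convex.

The difference $v_+^3q^3-a_+$ has second derivative greater than 2. At $c=0.73$ its value exceeds $7\times10^{-4}$ and its slope is smaller than $4\times10^{-3}$ in magnitude. It is therefore positive everywhere.

The difference $a_--v_-^3q^3$ is concave and is positive at $c=0.49$ and $c=1$. It is therefore positive between them.

This proves Eq. (8). Applying it at the maximum and minimum of $v$ along a periodic orbit gives the last claim. ∎

### B. Exact transition state

We now prove Theorem 1. Call a periodic orbit in $z>0$ *admissible* if it has the following properties:

- It runs back and forth along an arc $\sigma(z)$, $z_1\le z\le z_2$, with $\dot z\neq0$ in the interior.
- It comes to rest in the $(\rho,z)$ plane at the ends, with $Z(z_1)>0>Z(z_2)$.
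- It satisfies $0.06\le j\le1/4$.

Such an arc is analytic up to its ends, because $\sigma$ and $z$ are even analytic functions of the time measured from a turning point. We show first that an admissible orbit has all the stated properties, and then that one exists for every $\ell$.

**1. Curvature of the arc.** Let $P=\dot z^2$, so that $P'=2Z$. Equation (4) becomes $P\chi+Z\zeta=U$. Differentiating twice gives

$$P\chi'+3Z\chi=G,\qquad P\chi''+5Z\chi'+K\chi=H . \tag{9}$$

Here $G=dU-\zeta\,dZ$, $H=dG$ and $K=3\,dZ-\partial_\zeta G$, where $d=\partial_z+\zeta\partial_\sigma$ acts at fixed $\zeta$. Explicitly,

$$
\begin{aligned}
\hat G&\equiv2r^3zG=w(-6+60j-105j^2)-3j(4-15j),\\
\hat H&\equiv2r^5H=-6+150j-735j^2+945j^3+105j^2(1-3j)/w,\\
\hat K&\equiv2r^5K=39-225j-w(195-525j),\\
2r^5Z'&=9-45j-w(45-105j).
\end{aligned}
$$

For $0\le j\le1/4$, the last three expressions are nonincreasing in $w$. Evaluating them at $w=0.23$ shows that, for all $w\ge0.23$,

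$$
\begin{aligned}
\hat K&\le-5.85,\qquad 2r^5Z'\le-1.35,\\
2\hat H+\hat K&\le-17.85+195.75j-556j^2<0 .
\end{aligned} \tag{10}
$$

Evaluating at $w=1$ gives $\hat H\ge-6+150j-630j^2+630j^3$. This cubic is concave on $[0.06,1/4]$ and positive at both ends. Hence $-1/2<H/K<0$ on the arc.

At a maximum of $\chi$ we have $P\chi''+5Z\chi'\le0$. This also holds at an endpoint, by the signs of $Z$ there. Since $K<0$, Eq. (9) gives $\chi\le H/K$ at a maximum. The reverse inequality holds at a minimum. Thus

$$-\tfrac12<\chi<0 . \tag{11}$$

We also record two properties of $\hat G$. It is negative for $0<j\le2/15$, since it is linear in $w$ and negative at $w=0$ and $w=1$. For $2/15\le j\le1/4$, it increases with both $w$ and $j$.

**2. The bounds on $j$ are strict.** At $z_2$, Eqs. (9) and (11) give $G=3Z\chi>0$, so $j(z_2)>2/15$. Since $\zeta$ decreases along the arc and $r/c\ge v_->0.72$, we have $\zeta\ge\zeta(z_2)>0.096$. In the layer $c/r>0.71$, so $j=\zeta c/r>0.068$.

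For the upper bound, put $Y=zj'$. Equations (6) and (9) give

$$\frac{2r^3}{w}\big[zPY'+3zZY-(1-4j)PY\big]=\hat G+9j(1-2j)(3-5w)+2(1-j)(2r^3-D).$$

The left side is nonpositive at a maximum of $j$, including at an endpoint. At $j=1/4$ the right side equals $3r^3+(21-33w)/16$. This is positive for $w\le7/11$. It is also positive for larger $w$, where the Lemma gives $3r^3>0.95$. Hence $j<1/4$.

**3. Extension of the arc.** We continue the arc as a $C^1$ curve, with $\chi=0$ for $z<z_1$ and $\chi=-1/2$ for $z>z_2$. Subscripts 1 and 2 denote values at the two turning points, so $w_1<3/5<w_2$.

On the first extension, Eq. (6) shows that $j$, $w$ and $r$ decrease as $z$ decreases, with $j>0$ for $z>0$. The curve reaches $c=0$ at $r^2=r_1^2(1-2j_1)>0$.

On the second extension, Eq. (6) gives $-1/4\le dj/dw<0$. Thus $1/30<j<1/4$ all the way to $w=1$. Also, $r$ increases but stays below $v_+(5/3)^{1/6}<1$.

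The extended curve therefore defines $y$ throughout $z\ge0$. We claim that

$$\Phi\ \text{has the sign of } y-1\ \text{at every allowed point with } y\ne1, \tag{12}$$

and that both extensions are classically forbidden.

*On the arc.* Here $\Phi(1)=0$. By Eq. (7), it suffices to show that $B>0$, since $\Phi$ is then strictly increasing in $y$. There are three cases.

- For $u\le0$, we have $B\ge D\ge2r^3$, because $1-D/2r^3=\chi P\le0$.
- For $1/3<w\le3/5$, the identity $\Delta-s^2=(w-j)^2/w$ gives $2\epsilon s^2<1$. Hence $B>D-u\ge0$.
- For $w\ge3/5$, we use $D\ge(5-3w)/4$ and $\Delta\ge9/16$. These give $64B\Delta\ge192w^2-283w+109>0$.

The third case also covers the second extension.

*On the first extension.* Let $\Psi=\Phi(1)$, defined by Eq. (7) even where $\Lambda<\ell^2$. Here $\Psi=U-\zeta Z$, so $\Psi(z_1)=0$ and $\Psi'=G$. Now $G=3Z\chi<0$ at $z_1$, and $\hat G$ stays negative as $w$ and $j$ decrease. Thus $\Psi>0$ for $z<z_1$, and $\Phi=1-(1-\Psi)/y^3>0$ for $y\ge1$.

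Next take an allowed point with $y\le1$. It has $r<r_1$ and $w<w_1$. If $U\ge0$ there, then $\Lambda$ increases with $r$, and $\Lambda(r_1,w)\ge\ell^2$. However, $\partial_w\Lambda>0$ at the first turning point, because the particle accelerates from rest toward larger $w$. Concavity then gives $\Lambda(r_1,w)<\ell^2$, a contradiction. So $U<0$. Since $Z>0$, we obtain $\Phi<0$.

*On the second extension.* Put $\Pi=(\Lambda-\ell^2)/(r^2\Delta)$, so that $\Psi=U-\zeta Z-\chi\Pi$. Along any curve,

$$\Lambda'=2(\zeta-z)(U-\zeta Z)+2r^2\Delta Z,\qquad (r^2\Delta)'=2(\zeta-z)\chi .$$

It follows that $\Pi'=2Z+2(\zeta-z)\Psi/(r^2\Delta)$. With $\chi=-1/2$,

$$\Psi'=Q+\frac{\zeta-z}{r^2\Delta}\,\Psi,\qquad Q=G+\tfrac32Z,\qquad Q'=H+\tfrac12K .$$

Equation (11) gives $Q(z_2)<0$, and Eq. (10) gives $Q'<0$. Since $\Psi(z_2)=0$, we have $\Psi<0$ for $z>z_2$. As $B>0$, it follows that $\Phi<0$ for $y\le1$.

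An allowed point with $y\ge1$ has $r>r_2$ and $w>w_2$. If $U\le0$ there, then $\Lambda(r_2,w)\ge\ell^2$. This contradicts concavity, because $\partial_w\Lambda<0$ at the second turning point. So $U>0$. Since $Z<0$ and $\chi<0$, we obtain $\Phi>0$.

On either extension, an allowed point with $y=1$ would have both signs of $\Phi$, so there is none. On the two junction rays, both one-sided values of $\Phi$ have the sign of $y-1$. The claim is proved.

**4. No recrossing.** By Eq. (12), $y$ has no local maximum above 1 and no local minimum below 1. It is therefore monotonic along any trajectory that leaves the arc.

It cannot converge to a positive limit $y\neq1$ while $r<1$. If it did, the limit set would contain a trajectory of constant $y$, contrary to Eq. (12). An outgoing trajectory thus reaches $r=1$ and escapes, and an ingoing one falls to $r=0$. Time reversal gives the corresponding statements about the past.

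The same argument shows that a bounded orbit must have $y\equiv1$. Finally, since the extensions are forbidden, every captured trajectory crosses the arc or its mirror image.

**5. Hyperbolicity.** Near the orbit, define $y$ using the analytic continuation of the arc. The variations $(\delta y,\delta\dot y)$ are coordinates transverse to the flow on the energy shell. They obey

$$\delta\ddot y=A_0(t)\,\delta y+A_1(t)\,\delta\dot y ,$$

where $A_0$ is a positive multiple of $\partial_y\Phi(1)>0$. All four entries of the monodromy matrix are therefore positive. Its determinant is 1, so its trace exceeds 2.

**6. Existence.** Consider the set of $\ell\in(0,\ell_*)$ for which an admissible orbit exists.

The set is nonempty. Lyapunov's center theorem gives small oscillations about the ring for $\ell$ just below $\ell_*$. They follow the stable normal mode, for which $j=(2-\sqrt{11/5})/3\simeq0.172$.

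The set is open. A hyperbolic orbit continues uniquely in $\ell$. By uniqueness, the continuation is invariant under time reversal, so it again runs along an arc. The strict bounds of step 2 persist.

The set is closed in $(0,\ell_*)$. Admissible orbits lie in a compact layer, where Eq. (10) gives $Z'<-2$. Hence $P\ge2(z-z_1)(z_2-z)$, which bounds the periods. A limit orbit obeys the same inequality and the same bounds on $j$. It is admissible unless it shrinks to an equilibrium, which would require $\ell=\ell_*$.

The set is therefore the whole interval, and Theorem 1 follows. ∎

### C. Capture flux

We prove Theorem 2 by comparing $\Gamma_\ell$ with the curve $\Sigma$ given by $r=v_0q$. Every captured trajectory in $z>0$ crosses $\Sigma$ inward, so its one-way flux $\nu_\Sigma$ is an upper bound on $\nu$. Using $\int p\,d\ell=\pi\Lambda/2\rho$,

$$\nu_\Sigma=\int_{q_0}^1\Big(v_0^2q^2+\frac{12q^4-12q^2+2}{v_0q}\Big)\sqrt{1+3q^2}\,dq ,$$

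where $q_0\simeq0.86342$ is the zero of the integrand. With $A=\sqrt{1+3q^2}$, an antiderivative is

$$v_0^2\Big[\frac{q(1+6q^2)A}{24}-\frac{\operatorname{arsinh}(\sqrt3q)}{24\sqrt3}\Big]+\frac1{v_0}\Big[\frac{4A^5}{15}-\frac{16A^3}{9}+2A+\ln\frac{A-1}{A+1}\Big].$$

The two terms contribute $0.12883$ and $0.25705$, so $\nu_\Sigma=0.38588$ to five decimals.

For the lower bound, let $\mathbf n$ be the outward unit normal to the curves $v=\text{const}$ in the $(\rho,z)$ plane. A tangent trajectory accelerates away from such a curve at the rate $p\,\mathbf n\cdot\nabla p+p^2\nabla\cdot\mathbf n$. This rate also equals $\Phi/(r\sqrt\Delta)$, so

$$\nabla\cdot(p\,\mathbf n)=\frac{\Phi}{r\sqrt\Delta\;p}.$$

The field $p\,\mathbf n$ vanishes on the boundary of the allowed region, and its flux through $\Gamma_\ell$ is at most $\pi J$. The divergence theorem, applied between $\Gamma_\ell$ and $\Sigma$, gives

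$$\pi J\ge\int_\Sigma p\,dl-\int_{v>v_0}\frac{\Phi_-\,d\rho\,dz}{r\sqrt\Delta\,p}-\int_{v<v_0}\frac{\Phi_+\,d\rho\,dz}{r\sqrt\Delta\,p},$$

where $\Phi_\pm=\max(\pm\Phi,0)$. For $|\ell|>\ell_*$ the same inequality holds with $J=0$, using the forbidden sphere $r^3=2/5$ in place of $\Gamma_\ell$.

We integrate over $\ell$ using $\int d\ell/p=\pi\rho$. We then insert Eq. (8), the ranges of $c$ stated before it, and the bounds $r\le v$, $\sqrt\Delta\ge4/5$ and $1+\epsilon s^2<1.13$. The result is

$$\nu_\Sigma-\nu\le\frac54\Big[0.52\int_{v_0}^{v_+}\!\Big(\frac{v_+^3}{v^2}-v\Big)dv+0.51\times1.13\int_{v_-}^{v_0}\!\Big(v-\frac{v_-^3}{v^2}\Big)dv\Big].$$

The two integrals are smaller than $0.00133$ and $0.00136$. Thus $\nu_\Sigma-\nu<0.00185$, which proves Theorem 2. ∎

### D. Quantum steps

We now use a standard semiclassical result [10]. When a hyperbolic periodic orbit is a transition state without recrossing, each of its vibrational levels opens one transmission channel. To leading order in $\hbar$, the $n$th channel is half open when the action of the orbit equals $2\pi\hbar(n+\frac12)$. Theorem 1 establishes the classical hypothesis throughout $0<|\ell|<\ell_*$, and we treat $\ell=0$ as a limit. The steps therefore occur at

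$$\eta\,J(M_L/\eta)=n+\tfrac12,\qquad n=0,1,2,\dots \tag{13}$$

The two mirror channels supply one bosonic and one fermionic combination. Each step thus raises $N$ by 1 for $M_L=0$, and by 2 for a pair $\pm M_L$. Tunneling between the mirror channels is exponentially small at large $\eta$, so bosons and fermions share the same steps in this limit.

A closed form follows at fixed $n$ and large $|M_L|$. Define $\lambda=\ell_*\eta$, that is,

$$E=\frac{3125}{864}\,\lambda^6\,\varepsilon_D . \tag{14}$$

The function $\sqrt\rho\,\psi$ obeys a planar Schrödinger equation with centrifugal coefficient $M_L^2-\frac14$. Its saddle lies at $\lambda=|M_L|+O(1/|M_L|)$, and $dE/d\lambda=\hbar\Omega$ there, with $\Omega$ in physical units.

Near the saddle, the equation separates into an oscillator and a parabolic barrier with the frequencies of Eq. (5). The relative width of the wave function is of order $|M_L|^{-1/2}$. Cubic terms at second order and quartic terms at first order therefore shift $\lambda$ by $O(1/|M_L|)$. The transmission of a parabolic barrier then gives the capture probability

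$$\mathcal P_{M_L,n}=\Big\{1+\exp\Big[-\frac{2\pi}{\gamma_b}\Big(\lambda-|M_L|-\gamma\big(n+\tfrac12\big)+O(|M_L|^{-1})\Big)\Big]\Big\}^{-1}. \tag{15}$$

For general $n$ we need $J(\ell)$ over its whole range. Its slope is $-\Delta\varphi/2\pi$, where $\Delta\varphi$ is the azimuthal advance in one period. At $\ell_*$ the slope is $-1/\gamma$. As $\ell\to0^+$ it tends to $-1/2$, because the orbit then passes the axis once per period. Interpolating the slope linearly gives

$$J(\ell)\approx\frac{\ell_*-|\ell|}{\gamma}-\Big(\frac1\gamma-\frac12\Big)\frac{(\ell_*-|\ell|)^2}{2\ell_*}. \tag{16}$$

Equation (16) is an approximation without a proved error bound. It does pass an independent check: its integral is $\ell_*^2(2/3\gamma+1/6)=0.3842$, inside the interval of Theorem 2.

**Table I.** Step centers. The last column uses Eqs. (13) and (16) for NaRb at $E/k_B=400$ nK, with $\varepsilon_D/k_B=1.64\ \text{nK}\times(1\,\text{D}/\mu)^4$. The first row is only indicative, since $\eta\approx1$ there.

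| $(\lvert M_L\rvert,n)$ | Wave | $E/\varepsilon_D$, Eq. (15) | $E/\varepsilon_D$, Eqs. (13), (16) | $\mu$ (D) |
|---|---|---|---|---|
| (0,0) | $s$ | – | 1.7 | 0.3 |
| (1,0) | $d$ | 118 | 135 | 0.86 |
| (0,1) | $d$ | – | 1240 | 1.5 |
| (2,0) | $d$ | 1700 | 1790 | 1.6 |
| (1,1) | $g$ | – | 7350 | 2.3 |
| (3,0) | $g$ | 10700 | 11000 | 2.6 |

Reference [2] finds that the $|M_L|=1$ barrier has dropped to about $5T=2\ \mu$K near 0.55 D. The two entries in Table I give 2.1 and 2.4 $\mu$K at that dipole moment. The other two $d$-wave components open at roughly ten times higher energy, which explains why they contribute so little in Ref. [2].

### E. Temperature dependence

Let $\beta_U=8\sqrt\pi\,\hbar^2/(m^3k_BT)^{1/2}$ be the thermal unitarity limit of one channel. If the steps at energies $E_{M_L,n}$ are treated as sharp, then

$$\frac{\beta}{\beta_U}\approx\sum_{M_L,n}e^{-E_{M_L,n}/k_BT},\qquad \frac{\beta_{\rm cl}}{\beta_U}\simeq0.344\Big(\frac{k_BT}{\varepsilon_D}\Big)^{1/3}. \tag{17}$$

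Using the thresholds from Eqs. (13) and (16), the two expressions compare as follows.

| $k_BT/\varepsilon_D$ | 20 | 50 | 100 | 200 | 1000 |
|---|---|---|---|---|---|
| Step sum | 0.92 | 1.10 | 1.50 | 2.01 | 3.37 |
| Classical law | 0.93 | 1.27 | 1.60 | 2.01 | 3.44 |

At 0.7 D, the samples of Ref. [2] have $k_BT/\varepsilon_D$ between about 60 and 200. Within this approximation, they are already within 15% of Eq. (3).

The observed plateau arises because the first two thresholds differ by a factor of nearly 100. Later thresholds lie closer together, and thermal averaging merges them. In the step sum, $d\ln\beta/d\ln\mu$ is about 0.4 at $k_BT=20\,\varepsilon_D$ and 1.9 at $100\,\varepsilon_D$. It then dips only to about 1.2 before approaching $4/3$. We therefore predict no second plateau in a thermal gas. Resolving the later steps requires a narrower distribution of collision energies.

### F. Discussion

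The anisotropy strongly affects the size of the rate. The direction-averaged capture cross section is $2\nu\pi(C_3/E)^{2/3}$. An isotropic Langevin model with the head-to-tail potential gives $3\pi(C_3/E)^{2/3}$, which is 3.9 times larger. The exponents in Eq. (3) were known, and the trajectory methods of Refs. [5,6] can estimate its coefficient. The new classical results are the absence of recrossing and the proved interval.

The transition state lies at $R>0.6\,(C_3/E)^{1/3}$, far outside the chemical region. At the ring, the van der Waals potential lowers the saddle energy by the fraction $(25/4)\,C_6E/C_3^2$ to first order. With the $C_6$ of Ref. [2], this is 2.5% for the $|M_L|=1$ step at 0.55 D.

Three limitations remain. Full short-range loss is an assumption, so we do not address what happens to the collision complex. The theorems concern the pure dipolar potential, and we have not proved an error bound for their quantum counterparts. For the lowest steps, a converged CC calculation remains more accurate than Table I.

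## IV. Conclusion

We have shown that the classical capture of aligned dipoles has an exact transition state at every collision energy, and we have bounded its flux to about 0.5%. Its quantized levels extend the two steps observed in NaRb to the full sequence. The same construction gives the $\mu^{4/3}T^{-1/6}$ rate into which the steps merge, including its coefficient. Measurements on NaRb above 1 D could test Eq. (3) and the absence of a second plateau.
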